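\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\Case#1{\medskip\noindent\textbf{Case #1.} }
\def\C{\mathcal C}
\def\X{\mathscr X}
\def\PP{\mathcal P}
\def\GG{\mathcal G}
\def\SS{\mathcal S}
\def\Sym{\mathfrak S}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Col}{Col}

\title{The Gram determinants of easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We factor the Gram determinant of every orthogonal easy quantum group into explicit contributions of its partitions, as conjectured by Banica and Curran. For the series of Raum and Weber, the contribution of a partition is the chromatic polynomial of a graph on its blocks.
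\end{abstract}
\maketitle

\section{Introduction}

Let $\C$ be a category of partitions and let $n$ be a positive integer. Banica and Speicher \cite{BS} attached to $\C$ a family of compact quantum groups, called \textsf{easy quantum groups}. Integration over them is governed by the inverse of the \textsf{Gram matrix}
$$G_n(t)=\big(t^{|p\vee q|}\big)_{p,q\in\C(n)},$$
where $|p\vee q|$ is the number of blocks of the join of $p$ and $q$. Banica and Curran \cite[Conjecture 3.3]{BC} conjectured that every $\C$ admits a formula
\begin{equation}\label{conj}
\det G_n(t)=\prod_{p\in\C(n)}\varphi(p)
\end{equation}
with an explicit function $\varphi:\C(n)\to\mathbb Q(t)$.

If $\C$ is closed under merging blocks, such a formula goes back to Lindstr\"om \cite{Li} and Jackson \cite{Ja}. Flake and Maa{\ss}en \cite{FM} used the same closure property to study the associated interpolation categories. The determinant is also known for the main categories of pairings \cite{CM,ZJ,DGG} and of noncrossing partitions \cite{Tu,Da,DF}. These results are collected in \cite{BC}, mostly as products over Young diagrams or Chebyshev polynomials. Later, Raum and Weber \cite{RW2} completed the classification of categories of partitions and found an infinite series, generated by the partitions
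$$\pi_k=a_1\cdots a_ka_k\cdots a_1a_1\cdots a_ka_k\cdots a_1 .$$
For $k\ge2$, its members contain crossings and are not closed under merging blocks. To our knowledge, no formula for their Gram determinants has been published.

In this paper, we prove (\ref{conj}) for all categories of partitions. The main result, Theorem~\ref{main}, concerns the series of Raum and Weber. Join two blocks of $p$ by an edge when merging them gives another partition in $\C$. Then $\varphi(p)$ is the chromatic polynomial of the resulting graph. Lindstr\"om's formula is the analogous statement for complete graphs.

The proof has three steps. We view the partitions as closed walks on trees. We then orthogonalize them one step at a time, which expresses the determinant as a product of local weights. Finally, we regroup the weights according to the vertices of the trees, and identify each group with the Gram determinant of a full partition lattice. The individual weights never have to be evaluated.

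Sections~2 and~3 contain the combinatorics of walks. In section~4, we prove two orthogonalization lemmas, and in section~5 we deduce the main result. Section~6 treats the remaining categories, where (\ref{conj}) follows quickly from known determinants and known methods.

Orthogonalization along paths is the method behind Young's seminormal form, and it was applied to Gram determinants in \cite{DGG}. Closed walks on trees are familiar from the moments of sparse random matrices \cite{BG}; see also \cite{RV} for the relation between trees and hyperoctahedral quantum groups. Our admissibility condition for walks is a geometric form of the W-depth of \cite{RW2}. Banica and Curran leave the word ``explicit'' informal, and they also ask whether $\varphi$ can be made compatible with the liberation of groups. We give closed formulae for $\varphi$, but we do not address that further question.

\section{Categories of partitions and walks on trees}

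Throughout the paper, $(t)_r=t(t-1)\cdots(t-r+1)$. Partitions of $\{1,\dots,n\}$ are written as words, with one letter for each block. A \textsf{category of partitions} is a family of sets $\C(n)$ of such partitions which contains $aa$ and is closed under juxtaposition, cyclic rotation, reversal and contraction. Contraction merges the blocks of two neighbouring points and deletes these two points.

We use the following classification.

\begin{Theorem}[\cite{BS,We,RW1,RW2}]\label{class}
Every category of partitions is one of the following.
\begin{enumerate}
\item A category which is closed under merging any two blocks.
\item All pairings; the pairings which join odd points to even points; or the noncrossing pairings.
\item One of six categories of singletons and pairs: all such partitions, or the noncrossing ones; the parts of these two categories with $n$ even; or the subcategories of the latter two in which every pair joins an odd point to an even point.
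\item All noncrossing partitions, or those with $n$ even.
\item $\langle\pi_l: l\le k\rangle$, for some $1\le k\le\infty$.
\end{enumerate}
The categories in (e) are exactly those which contain $aaaa$ but neither $ab$ nor $aabaab$. For $k=1$ one obtains the noncrossing partitions with even blocks.
\end{Theorem}

\begin{Defn}\label{graph}
For $p\in\C(n)$, let $\Gamma(p)$ be the graph whose vertices are the blocks of $p$, two blocks being adjacent if merging them gives an element of $\C(n)$. Let $\chi_p(t)$ be its chromatic polynomial.
\end{Defn}

\begin{Lemma}[\cite{Li,Ja}]\label{lind}
If $\C(n)$ is closed under merging blocks, then $\det G_n(t)=\prod_p(t)_{|p|}=\prod_p\chi_p(t)$.
\end{Lemma}
\begin{proof}
We have $t^{|p\vee q|}=\sum_{r\ge p,q}(t)_{|r|}$, and the zeta matrix of $\C(n)$ is unitriangular.
\end{proof}

From now until the end of section~5, we fix $2\le k\le\infty$.

A \textsf{walk} is a sequence $w=(x_0,\dots,x_n)$ of vertices of a tree, with consecutive vertices adjacent. We write $o=x_0$, let $T(w)$ be the subtree covered by $w$, and identify isomorphic walks. Let $p(w)$ be the partition of the $n$ steps according to the edge they cross. It determines $w$, since a step in a new block leads to a new vertex, and any other step crosses a known edge.

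Two vertices are \textsf{far} if their distance exceeds $k$. Suppose that $w$ is closed. The visits to a vertex $y$ cut the circle of times into the \textsf{arcs} of $y$. A vertex $x$ \textsf{alternates} with $y$ if it is visited in two different arcs of $y$. Equivalently, $w$ has a subsequence $x,y,x,y$ or $y,x,y,x$.

\begin{Defn}
A closed walk is \textsf{admissible} if no two far vertices alternate. Let $\C_k(n)$ be the set of all $p(w)$ with $w$ admissible of length $n$.
\end{Defn}

Let $z$ be a vertex of an admissible walk $w$. Its neighbours are the \textsf{directions} at $z$, and the times at which it is visited are its \textsf{corners}. The direction of a vertex $y\ne z$ is the first vertex after $z$ on the geodesic to $y$. We call $y$ \textsf{deep} if its distance from $z$ is at least $k$. A deep vertex $y$ is far from every direction other than its own, so all visits to such a direction lie in one arc of $y$.

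Let $u,u'$ be directions or corners. A direction $j\ne u,u'$ \textsf{separates} $u$ and $u'$ if they lie in different arcs of some deep vertex with direction $j$.

For a partition $\rho$ of the directions at $z$, the \textsf{fold} $w/\rho$ is the walk obtained by identifying the directions in each block of $\rho$.

\begin{Lemma}\label{fold}
The fold $w/\rho$ is admissible if and only if no two members of a block $X$ of $\rho$ are separated by a direction outside $X$.
\end{Lemma}
\begin{proof}
Folding does not increase distances, and $k\ge2$. So a far alternating pair in $w/\rho$ consists of a block $X$ and a vertex $y$ at distance at least $2$ from $z$. Suppose that the direction $x$ of $y$ lies in $X$. Every arc of $y$ which contains a visit to $X$ then contains a visit to $x$. Hence $x,y$ is a far alternating pair in $w$, which is impossible. If $x\notin X$, then $y$ is far from $X$ exactly when it is deep. In this case $X$ alternates with $y$ exactly when two members of $X$ lie in different arcs of $y$.
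\end{proof}

\begin{Prop}\label{Ck}
$\C_k=\langle\pi_l:l\le k\rangle$.
\end{Prop}
\begin{proof}
Clearly, $\C_k$ is closed under rotation, reversal and juxtaposition. The directions $x_{i-1}$ and $x_{i+1}$ at $x_i$ are never separated. We may therefore fold them if they differ, and then delete the steps $i$ and $i+1$. Thus $\C_k$ is closed under contraction, and it is a category. It contains $aaaa$, while $ab$ and $aabaab$ do not come from closed walks. By Theorem~\ref{class}, $\C_k=\langle\pi_l:l\le j\rangle$ for some $j$.

The walk of $\pi_l$ runs twice back and forth along a path of length $l$, so $\pi_l\in\C_k$ if and only if $l\le k$. This gives $j\le k$. Also $j\ge2$, because $\pi_2$ has a crossing. Hence $\C_k\subseteq\C_j$, which gives $k\le j$.
\end{proof}

\begin{Lemma}\label{adjacent}
Let $w$ be admissible. Two edges of $T(w)$ are adjacent in $\Gamma(p(w))$ if and only if they have the form $zx,zx'$, where $x,x'$ are not separated at $z$.
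\end{Lemma}
\begin{proof}
Suppose that merging two blocks gives $p(w')$. Then $x_i\mapsto x_i'$ is a homomorphism $T(w)\to T(w')$ which identifies only these two edges. A locally injective homomorphism of trees is injective, so the two edges share a vertex and $w'$ is a fold of $w$. Now apply Lemma~\ref{fold}.
\end{proof}

\section{The folds at a vertex}

In this section, $w$ is an admissible walk of length $n>0$ and $z$ is a vertex of $T(w)$. Time is read linearly, from $0$ to $n$. For a direction $x$ with first visit $i$ and last visit $i'$, put $I(x)=[i-\frac13,i'+\frac13]$. If $z\ne o$, let $\hat o$ be the direction of $o$. Then $I(\hat o)$ contains every corner and every other $I(x)$.

\begin{Lemma}\label{tree}
There is a rooted tree $\SS$ whose nodes are the directions at $z$ and some further nodes, called \textsf{regions}. Its root is a region, each of its edges joins a direction to a region, and each corner is placed at a region. Moreover:
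\begin{enumerate}
\item A direction $j\ne u,u'$ separates $u$ and $u'$ if and only if it lies on the path between them in $\SS$.
\item If a direction $j$ is an ancestor of a direction or corner $u$, then all times of $u$ lie in $I(j)$. If $z\ne o$, then $\hat o$ is a child of the root.
\item For $x\ne\hat o$, the corner just before the first visit to $x$ and the corner just after its last visit are placed at the parent of $x$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A \textsf{$j$-gap} is an open interval between consecutive visits to a deep vertex with direction $j$. Deep vertices with different directions are far, so gaps for different directions are nested or disjoint. Let $\GG(u)$ be the set of all $j$-gaps, with $j\ne u$, which contain the times of $u$. Then $j$ separates $u$ and $u'$ if and only if $\GG(u)$ and $\GG(u')$ contain different $j$-gaps.

Suppose that $\GG(u)\neq\emptyset$, and let its shortest member $\gamma$ be a $j$-gap. We claim that
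\begin{equation}\label{gaps}
\GG(u)=\GG(j)\sqcup\{\text{the $j$-gaps in }\GG(u)\}.
\end{equation}
The gap $\gamma$ contains a visit to $j$, since the walk gets from an endpoint of $\gamma$ to $u$. Every gap in $\GG(u)$ for another direction contains $\gamma$, and so it belongs to $\GG(j)$.

Conversely, let $\gamma'\in\GG(j)$ be a $j'$-gap. It meets $\gamma$, so the two are nested. Between their left endpoints the walk visits both $j$ and $j'$. As all visits to $j$ lie in $\gamma'$, we must have $\gamma\subset\gamma'$. As all times of $u$ lie in $\gamma$, we have $j'\ne u$. Thus $\gamma'\in\GG(u)$, proving (\ref{gaps}).

Take the sets $\GG(u)$ and $\emptyset$ as regions, and place a corner $u$ at $\GG(u)$. The parent of a direction $x$ is $\GG(x)$. The parent of a nonempty region is the direction of its shortest gap. By (\ref{gaps}), this is a tree with root $\emptyset$. Further, a region contains $j$-gaps exactly when $j$ is its ancestor. In that case its $j$-gaps determine, and are determined by, the child of $j$ from which it descends. This proves (a).

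For $j\ne\hat o$, every $j$-gap lies in $I(j)$, and $\GG(\hat o)=\emptyset$. This gives (b). The two corners in (c) lie in no $x$-gap, and they lie in the same gaps as $x$ for all other directions.
\end{proof}

Cut the closed walk $w$ at the corners of $z$ into excursions. Link two excursions if they share a vertex at distance at least $2$ from $z$, and call the resulting connected classes \textsf{threads}. Every partition $\rho$ of the threads gives a closed walk $w_\rho$. It has one neighbour of $z$ for each block of $\rho$, and all other vertices are unchanged. The \textsf{class} of $(w,z)$ is the set of pairs $(w_\rho,z)$ with $w_\rho$ admissible. The classes partition the set of all pairs $(w,z)$.

\begin{Lemma}\label{split}
Each class has a member $(w,z)$ of which all the other members are folds. For this member, let $x\ne\hat o$ be a direction and let $i\in I(x)$ be a corner. Then some vertex $y\ne x$ with direction $x$ is visited both before and after $i$.
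\end{Lemma}
\begin{proof}
Suppose that $w_\rho$ and $w_{\rho'}$ are admissible. An alternating pair of $w_{\rho\wedge\rho'}$ at distance at least $3$ maps to an alternating pair in each of them. If the two vertices have the same direction, or if one is $z$, their distance is unchanged. Otherwise they have different directions in one of $w_\rho,w_{\rho'}$, and their distance is unchanged there. Hence $w_{\rho\wedge\rho'}$ is admissible, and there is a finest admissible $\rho$.

If no vertex $y$ as in the statement exists, split $x$ into its visits before $i$ and its visits after $i$. Distances increase only between the two new branches, whose vertices do not alternate. The new walk is admissible and finer, a contradiction.
\end{proof}

Take $(w,z)$ as in Lemma~\ref{split}. We call its directions the \textsf{atoms} of the class, and use its tree $\SS$ for the whole class. Let $K_R$ be the set of atoms adjacent to a region $R$. A set of atoms is \textsf{convex} if it contains every atom on the path between any two of its members. By Lemmas~\ref{fold} and~\ref{tree}(a), the class consists of the folds $w/\rho$ in which all blocks of $\rho$ are convex. Let $\rho_R$ be the restriction of $\rho$ to $K_R$. Since $\SS$ is a tree,
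\begin{equation}\label{product}
\rho\mapsto(\rho_R)_R\ \text{ is a bijection onto }\ \prod_R\{\text{partitions of }K_R\}.
\end{equation}

\begin{Prop}\label{chrom}
For a member $(w/\rho,z)$ of a class, put
$$\chi(w/\rho,z)=\prod_R(t-1)_{|\rho_R|-1}.$$
Then $\chi_{p(w)}(t)=t\prod_z\chi(w,z)$ for every admissible walk $w$.
\end{Prop}
\begin{proof}
Two blocks of $\rho$ have convex union if and only if they meet a common $K_R$. By Lemma~\ref{adjacent}, $\Gamma(p(w))$ is therefore a union of cliques, one of size $|\rho_R|$ for each $z$ and $R$. They are glued along single vertices in a tree-like way, first along each $\SS$ and then along $T(w)$. Colour one vertex, and then colour the cliques one after another.
\end{proof}

\section{Two orthogonalization lemmas}

In this section and the next, $t\ge2n+2$ is an integer, and all graphs to be coloured have at most $n$ vertices. We use repeatedly the following form of the Gram--Schmidt process. The Gram determinant of a family of vectors is that of a subfamily, multiplied by that of the other vectors projected orthogonally to the span of the subfamily.

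\begin{Defn}
A \textsf{configuration} $\X$ consists of a graph $\Gamma$ with vertex set $E$, a subset $L\subseteq E$ of \textsf{leaves}, a finite ordered set $F$ of \textsf{points}, and a set $\PP$ of partitions of $E\sqcup F$ in which the elements of $E$ lie in different blocks. An element of $\PP$ is \textsf{full} if no leaf is a singleton. Let $N(\X)$ be the number of full elements.
\end{Defn}

Let $\Col(\Gamma)$ be the set of proper colourings of $\Gamma$ by $\{1,\dots,t\}$. We work in the Euclidean space of real functions on $\Col(\Gamma)\times\{1,\dots,t\}^F$, with counting measure. For $g\in\PP$, let $f_g$ be the indicator function of the colourings which are constant on the blocks of $g$.

For $u\in E$, let $A_u$ sum a function over all permitted colours of $u$. This operator is symmetric, and its image consists of the functions which do not depend on the colour of $u$. If $u,v$ are not adjacent, then $A_u$ and $A_v$ commute. For $L'\subseteq E$, let $P_{L'}$ be the orthogonal projection onto $\bigcap_{u\in L'}\ker A_u$. Put
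$$f_g^\X=P_Lf_g,\qquad D(\X)=\det\big(\langle f^\X_g,f^\X_{g'}\rangle\big)_{g,g'\text{ full}}.$$
Note that $f^\X_g=0$ if $g$ is not full.

\begin{Defn}\label{current}
A clique $K\subseteq E$ is \textsf{current} if its leaves have no neighbours outside $K$ and the following conditions hold.
\begin{enumerate}
\item $\PP$ is stable under permutations of $K\cap L$.
\item $\PP$ is stable under moving all the points in the block of a leaf $u\in K$ to a new block, or to the block of another element of $K$.
\item Let $g\in\PP$, and let $B$ be the block of the first point, if $F\ne\emptyset$. If $B$ does not meet $E$, then merging $B$ with the block of any element of $K$ gives an element of $\PP$. If $B$ meets $E\setminus K$, then some leaf outside $K$ is a singleton of $g$.
\end{enumerate}
The \textsf{type} of $K$ is $(a,b)=(|K\setminus L|,|K\cap L|)$.
\end{Defn}

Let $K$ be current. Put $P'=P_{L\setminus K}$ and $M=P'\operatorname{span}\{f_g:g\in\PP\}$. Then $P'$ commutes with $A_u$ for $u\in K\cap L$, and $P_L=P'P_{K\cap L}$. If $u\in K\cap L$ is not a singleton of $g$, then
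\begin{equation}\label{average}
A_uf_g=f_{g'}-\sum_{x\in K\setminus\{u\}}f_{g'_x},
\end{equation}
where $g'$ and $g'_x$ are obtained by the moves in Definition~\ref{current}(b). If $u$ is a singleton, $A_uf_g$ is a multiple of $f_g$. So $M$ is stable under $A_u$.

Fix the colours of everything except $K\cap L$. The $b$ leaves of $K$ then receive distinct colours from a set $\Sigma$ of size $t-a$. Let $H_b(\Sigma)$ be the space of functions on injective $b$-tuples in $\Sigma$ whose sum over each coordinate is zero. We recall the standard decomposition
\begin{equation}\label{harm}
H_b(\Sigma)\cong\bigoplus_{\lambda\vdash b}S^{(|\Sigma|-b,\lambda)}\otimes S^\lambda
\end{equation}
under $\Sym_\Sigma\times\Sym_b$, where $S^\lambda$ is the Specht module, of dimension $d_\lambda$. Indeed, by Pieri's rule these summands occur once on $b$-tuples and do not occur on $(b-1)$-tuples. Every other summand has a nonzero vector fixed by all permutations of a set $\Sigma'$ of $|\Sigma|-b+1$ colours. An element of $H_b(\Sigma)$ with this invariance is zero, by induction on the number of coordinates lying in $\Sigma'$.

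\begin{Lemma}\label{close}
Let $K$ be current of type $(a,b+1)$, and let $c\in K\cap L$. Let $\X^\circ$ be $\X$ with $c$ no longer counted as a leaf. Let $\X'$ be obtained by keeping only the partitions in which $c$ is a singleton, and deleting $c$. Then
$$D(\X^\circ)=D(\X)\,D(\X')\,\delta(a,b)^{N(\X')},$$
where $\delta(a,b)\ge0$ depends only on $a,b,t$. Further, $\delta(0,0)=t$.
\end{Lemma}
\begin{proof}
Put $P^\circ=P_{L\setminus\{c\}}$. The full elements for $\X^\circ$ are those for $\X$ together with those for $\X'$. Let $Y$ be the span of the vectors $P^\circ f_g$ of the second kind. It is orthogonal to the image of $P_L$, and it contains $P^\circ A_cM$ by (\ref{average}). The space $M$ is stable under the symmetric operators $A_u$, and hence under $P^\circ$ and $P_L$. A vector of $P^\circ M$ orthogonal to $Y$ is therefore killed by $A_c$. So the orthogonal complement of $Y$ in $P^\circ M$ is $P_LM$, and the vectors of the first kind contribute $D(\X)$.

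Let $\iota$ be the pullback along the map which forgets the colour of $c$. For $g$ of the second kind, $f_g-\iota f_g^{\X'}$ is a sum of functions each independent of some leaf other than $c$. Thus
$$P^\circ f_g=P_{(K\cap L)\setminus\{c\}}\,\iota f_g^{\X'}.$$
When the colours outside $K\cap L$ are fixed, $f_g^{\X'}$ lies in $H_b(\Sigma)$. The map $P_{(K\cap L)\setminus\{c\}}\iota$ is equivariant for $\Sym_\Sigma\times\Sym_b$. By (\ref{harm}), it keeps the summands orthogonal and multiplies the inner product on the summand $\lambda$ by a scalar $\theta_\lambda\ge0$, which depends only on $\lambda$ and $t-a$.

The group $\Sym_b$ acts freely on the full elements for $\X'$. So the $\lambda$-isotypic part of their formal span has dimension $d_\lambda^2N(\X')/b!$. The result follows with $\delta(a,b)=\prod_\lambda\theta_\lambda^{d_\lambda^2/b!}$. If $a=b=0$, the map is just $\iota$, which multiplies inner products by $t$.
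\end{proof}

\begin{Lemma}\label{open}
Let $K$ be current of type $(a,b)$, and let $F\ne\emptyset$. For $x\in K$, let $\X_x$ be obtained by keeping only the partitions which join the first point to $x$, deleting this point, and removing $x$ from $L$. Let $\X_+$ be obtained by keeping only the partitions which do not join the first point to $E$, and turning this point into a non-leaf vertex adjacent exactly to $K$. Then
$$D(\X)=D(\X_+)\prod_{x\in K}D(\X_x)\prod_{u\in K\cap L}\eps(a,b)^{N(\X_u)},$$
where $\eps(a,b)\ge0$ depends only on $a,b,t$.
\end{Lemma}
\begin{proof}
Let $\ell$ be the colour of the first point. For $x\in K$, let $Q_x$ be multiplication by the indicator that $x$ has colour $\ell$. These are mutually orthogonal projections, and $Q_x$ commutes with $A_u$ for $u\ne x$. By Definition~\ref{current}(c), $M$ is stable under $Q_x$, and every full element belongs to $\X_+$ or to one $\X_x$.

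The vectors $f^\X_g$ belonging to the various $\X_x$ span $\sum_xP_LQ_xM$. The orthogonal complement of this space in $P_LM$ is $M\cap Z$, where $Z$ is the common kernel of all $Q_x$, $x\in K$, and all $A_u$, $u\in L$. The orthogonal projection onto $Z$ preserves $M$. Moreover, $Z$ consists of the functions for $\X_+$ which are killed by its operators $A_u$, extended by zero. So the vectors belonging to $\X_+$ contribute $D(\X_+)$.

For $x\in K\setminus L$, the projection $Q_x$ commutes with $P_L$. The vectors belonging to $\X_x$ thus have Gram determinant $D(\X_x)$, and they are orthogonal to those belonging to any other $\X_{x'}$.

It remains to treat the $g$ belonging to $\X_u$ with $u\in K\cap L$. Let $v_g$ be $f_g^{\X_u}$, viewed as a function supported where $u$ has colour $\ell$. As in Lemma~\ref{close}, $f^\X_g=P_{K\cap L}v_g$. The $v_g$ have Gram determinant $\prod_uD(\X_u)$. When the colours outside $K\cap L$ are fixed, including $\ell\in\Sigma$, they lie in
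$$\bigoplus_{u}H_{b-1}(\Sigma\setminus\{\ell\})\cong\bigoplus_{\mu\vdash b-1}S^{(|\Sigma|-b,\mu)}\otimes\Ind_{\Sym_{b-1}}^{\Sym_b}S^\mu .$$
This is multiplicity free under $\Sym_{\Sigma\setminus\{\ell\}}\times\Sym_b$. Its summands are indexed by the pairs $\mu\subset\lambda$ with $\lambda\vdash b$. So $P_{K\cap L}$ keeps them orthogonal and multiplies their inner products by scalars $\theta_{\mu\lambda}\geq0$, which depend only on $\mu,\lambda,t-a$.

The formal span of these $g$ is induced from a free $\Sym_{b-1}$-module. Its part of type $(\mu,\lambda)$ has dimension $d_\mu d_\lambda\sum_uN(\X_u)/b!$. The result follows with $\eps(a,b)=\prod\theta_{\mu\lambda}^{d_\mu d_\lambda/b!}$.
\end{proof}

We first apply the two lemmas to a full partition lattice. Let $J$ be a nonempty family of at most $n$ closed intervals with distinct endpoints, and let $\rho$ be a partition of $J$. At a time $\tau$ which is not an endpoint, a block is \textsf{marked} if one of its intervals contains $\tau$. It is \textsf{waiting} if it is not marked but has intervals on both sides of $\tau$. The \textsf{type} at time $\tau$ is the pair $(a,b)$ of the numbers of marked and waiting blocks.

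Let $\Omega(\rho)$ be the product of the following factors:
\begin{itemize}
\item $\eps(a,b)$ whenever a waiting block becomes marked, where $(a,b)$ is the type just before;
\item $\delta(a,b)$ at the last endpoint of each block, where $(a,b)$ is the type just after.
\end{itemize}

\begin{Prop}\label{intervals}
$\prod_\rho\Omega(\rho)=\prod_\rho(t)_{|\rho|}$, where $\rho$ runs over all partitions of $J$.
\end{Prop}
\begin{proof}
The state of a partition at time $\tau$ defines a configuration. Its graph is the complete graph on the marked and waiting blocks, and its leaves are the waiting blocks. Its points are the intervals which begin after $\tau$, and $\PP$ consists of all partitions keeping the vertices apart. The whole graph is a current clique, and the full elements are the possible futures of the state.

At a left endpoint, apply Lemma~\ref{open}. At a right endpoint, nothing changes if the block stays marked. Otherwise apply Lemma~\ref{close}, whose two factors correspond to the block waiting or ending. By descending induction on $\tau$, the determinant of the initial configuration is $\prod_\rho\Omega(\rho)$. This determinant is $\det(t^{|\rho\vee\rho'|})$, so Lemma~\ref{lind} gives the result.
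\end{proof}

\section{The Gram determinants of the categories $\langle\pi_l:l\le k\rangle$}

The aim of this section is to prove the following result.

\begin{Theorem}\label{main}
Let $\C=\langle\pi_l:l\le k\rangle$ with $2\le k\le\infty$. Then
$$\det G_n(t)=\prod_{p\in\C(n)}\chi_p(t).$$
\end{Theorem}

We begin by attaching configurations to unfinished walks. A walk $h$ from $o$ to $c$ is \textsf{tame} if it has no subsequence $x,y,x$ with $x,y$ far.

\begin{Defn}\label{config}
For $h$ tame and $m\ge0$, the configuration $\X(h,m)$ is as follows.
\begin{enumerate}
\item Its vertices are the edges of $T(h)$. Only edges with a common endpoint can be adjacent. Edges $zu,zu'$ are adjacent unless a vertex which is deep for $z$, with direction other than $u,u'$, is visited between a visit to $u$ and a visit to $u'$.
\item Its leaves are the edges ending at a vertex of degree one other than $o$ and $c$.
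\item Its points are $m$ further steps. The set $\PP$ consists of the continuations $g$ of length $m$ for which $hg$ is closed and admissible, each viewed as a partition according to the edges of $T(hg)$.
\end{enumerate}
A neighbour $x$ of $c$ in $T(h)$ is \textsf{active} if no vertex far from $x$ is visited after a visit to $x$. Let $K(h)$ be the set of edges $cx$ with $x$ active.
\end{Defn}

We identify a neighbour $x$ of $c$ with the edge $cx$, and a leaf with its endpoint of degree one. A continuation is full exactly when it visits every vertex of $T(h)$.

If a vertex with direction $x$ is visited, the walk must pass through $x$ again to reach $c$. Since $h$ is tame, it follows that
\begin{equation}\label{inactive}
\begin{minipage}{0.8\textwidth}
$x$ is inactive if and only if a vertex which is deep for $c$, with direction other than $x$, is visited after a visit to $x$.
\end{minipage}
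\end{equation}

\begin{Lemma}\label{iscurrent}
$K(h)$ is a current clique of $\X(h,m)$.
\end{Lemma}
\begin{proof}
By (\ref{inactive}), $K(h)$ is a clique. Let $u$ be an active leaf and let $u'$ be inactive. Some deep vertex $y$ with direction other than $u'$ is visited after $u'$. Its direction is not $u$, because $k\ge2$. As $u$ is active, $y$ is visited before $u$. So $u$ and $u'$ are not adjacent.

Let $g\in\PP$, and let $i$ be the final time of $h$. Call a direction at $c$ in $T(hg)$ \textsf{visible} if it is not separated from the corner $i$. Active directions are visible, and so is the direction visited at time $i+1$. By Lemma~\ref{fold}, folding two visible directions preserves admissibility. It also preserves visibility.

Let $u$ be an active leaf visited by $g$. Replace $u$ in $g$ by a new neighbour $u^*$ of $c$, which carries the whole branch beyond $u$. Now $u$ is visited only by $h$, so it alternates with no far vertex, by tameness. Any other alternating pair comes from an alternating pair of $hg$ at the same distance. So the new walk is admissible. The direction $u^*$ is visible because $u$ was, and the visible directions remain visible.

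All the moves in Definition~\ref{current} are compositions of these two operations. Finally, suppose that $g$ begins with a step to an inactive neighbour $x$. Then $hg$ begins with a walk containing $x,y,x$, where $y$ is as in (\ref{inactive}). So $g$ never visits $y$. It therefore misses a leaf equal to or beyond $y$, and this leaf is not in $K(h)$.
\end{proof}

\begin{Lemma}\label{steps}
Let $\X=\X(h,m)$ with $m\ge1$, and let $x$ be active.
\begin{enumerate}
\item $\X_+=\X(h^+,m-1)$, where $h^+$ is $h$ followed by a step to a new vertex.
\item If $c=o$ or $c$ has degree at least two, then $\X_x=\X(hx,m-1)$.
\item Otherwise $c$ is an active leaf of $hx$, and $\X_x=\X(hx,m-1)^\circ$. Moreover, $\X(hx,m-1)'=\X(h',m-1)$, where $h'$ is $hx$ with the visits to $c$ removed, and $K(h')=K(hx)\setminus\{c\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The walks $h^+$, $hx$ and $h'$ are tame, and the assertions about leaves follow from the definition. A last step to a new vertex changes no old adjacency. By (\ref{inactive}), the new edge is adjacent exactly to $K(h)$. This gives (a).

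The graphs of $h$ and $hx$ agree. Indeed, a new non-adjacency would involve a vertex far from $x$, visited before the new visit to $x$. As $x$ is active, that vertex is visited before every visit to $x$, so the non-adjacency is already present in $h$. This gives (b).

In (c), tameness of $h$ shows that no vertex far from $c$ is visited after a visit to $c$. So $c$ is active in $hx$. For the same reason, $c$ is never the deep vertex in Definition~\ref{config}(a), and deleting it changes no other adjacency. If $g$ avoids $c$, then $c$ alternates with no far vertex in $hxg$. Hence $hxg$ is admissible if and only if $h'g$ is. The last assertion follows from (\ref{inactive}), since $c$ is not deep for $x$.
\end{proof}

Let $w=(x_0,\dots,x_n)$ be admissible. Let $h_i$ be obtained from $(x_0,\dots,x_i)$ by removing the vertices which are not visited at any time $\ge i$. This is a tame walk ending at $x_i$. For a vertex $z$, let $\Omega(w,z)$ be the product of the following factors over the corners $i$ of $z$, where $(a,b)$ is the type of $K(h_i)$:
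\begin{itemize}
\item $\eps(a,b)$, if $x_{i+1}$ is a leaf of $h_i$;
\item $\delta(a,b)$, if $x_{i-1}$ is not visited after time $i$.
\end{itemize}
Here $x_{i+1}$ is omitted for $i=n$, and $x_{i-1}$ for $i=0$.

\begin{Prop}\label{weights}
$\det G_n(t)=\prod_w\prod_z\Omega(w,z)$, where $w$ runs over the admissible walks of length $n$.
\end{Prop}
\begin{proof}
We have $D(\X(h,0))=1$. By Lemmas~\ref{iscurrent} and~\ref{steps}, we may apply Lemma~\ref{open} to $\X(h,m)$, followed by Lemma~\ref{close} in case (c) of Lemma~\ref{steps}. By induction on $m$, $D(\X(h,m))$ is the product, over all full continuations, of the factors $\eps$ and $\delta$ met along the way. For the trivial walk $h=(o)$, the successive tame walks are the $h_i$. In that case there are no leaves and $\langle f_p,f_q\rangle=t^{|p\vee q|}$. So $D(\X(h,n))=\det G_n(t)$ by Proposition~\ref{Ck}.
\end{proof}

We now compare these weights with those of Proposition~\ref{intervals}. Fix a class as in section~3. For each region $R$, identify $K_R$ with the family of intervals $\{I(x):x\in K_R\}$.

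\begin{Lemma}\label{types}
Let $(w/\rho,z)$ belong to the class, and let $i$ be a corner placed at $R$. Then $X\mapsto X\cap K_R$ is a bijection from $K(h_i)$ to the marked and waiting blocks of $\rho_R$ at time $i$. The leaves correspond to the waiting blocks.
\end{Lemma}
\begin{proof}
The neighbours of $z$ in $h_i$ are the blocks $X$ of $\rho$ visited both before and after $i$. Let $X$ be such a block, and let $y$ be deep with another direction. As $X$ lies in one arc of $y$, the corner $i$ lies in a different arc exactly when $y$ is visited between a visit to $X$ and $i$, and again after $i$. By (\ref{inactive}), $X$ is therefore active if and only if it is not separated from $i$. By convexity and Lemma~\ref{tree}(a), this means that $X$ meets $K_R$.

The neighbour $X$ is not a leaf exactly when it contains $\hat o$, or some vertex beyond it is visited both before and after $i$. By Lemma~\ref{split}, this holds if and only if $i\in I(x)$ for some atom $x\in X$.

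If $X$ contains the parent of $R$, then this is so, and $X\cap K_R$ is marked, by Lemma~\ref{tree}(b). Otherwise every atom of $X$ belongs to, or descends from a member of, $X\cap K_R$. Its interval then lies in an interval of $X\cap K_R$. So both conditions on $X$ can be read from $X\cap K_R$, as claimed.
\end{proof}

\begin{Lemma}\label{local}
$\Omega(w/\rho,z)=t^{e}\prod_R\big(\Omega(\rho_R)/t\big)$, where $e=1$ if $z=o$ and $e=0$ otherwise.
\end{Lemma}
\begin{proof}
Suppose that a leaf is entered from the corner $i$. The atom $x$ which is entered has $i\notin I(x)$, so this is its first visit. By Lemma~\ref{tree}(c), $i$ is placed at the parent $R$ of $x$. By Lemma~\ref{types}, a waiting block of $\rho_R$ becomes marked at the left endpoint of $I(x)$, and the two types agree. Conversely, every such event arises in this way, since the left endpoints belonging to $\hat o$ and to the parent of $R$ come first in $K_R$.

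In the same way, the last visits to the blocks of $\rho$ not containing $\hat o$ correspond to the last endpoints of the blocks of the $\rho_R$ which contain neither $\hat o$ nor the parent of $R$. Again the types agree.

Each $K_R$ contains exactly one of these two exceptional atoms, unless $z=o$ and $R$ is the root, when it contains neither. The interval of the exceptional atom contains all the others. So its block contributes the additional factor $\delta(0,0)=t$ to $\Omega(\rho_R)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Multiply the formula of Lemma~\ref{local} over a class. By (\ref{product}), each $\rho_R$ runs independently over all partitions of $K_R$. Proposition~\ref{intervals} gives
$$\prod_\rho\Omega(w/\rho,z)=\prod_\rho\Big(t^e\prod_R(t-1)_{|\rho_R|-1}\Big)=\prod_\rho t^e\,\chi(w/\rho,z).$$
Now multiply over all classes. By Proposition~\ref{weights}, the left side becomes $\det G_n(t)$. By Proposition~\ref{chrom}, the right side becomes $\prod_p\chi_p(t)$. These polynomials agree at all large integers, so they are equal. \qed

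\begin{Cor}
For $2\le k\le\infty$, we have $\det G_{2n}(t)=\prod_{j=0}^{n-1}(t-j)^{m_j}$ with all $m_j>0$. Here $m_0=|\C_k(2n)|$. For $j\ge1$, $m_j$ is the total number of maximal cliques with more than $j$ vertices in the graphs $\Gamma(p)$, $p\in\C_k(2n)$.
\end{Cor}
\begin{proof}
Use Proposition~\ref{chrom}. Each $p$ has at most $n$ blocks, and the graph of $a_1a_1\cdots a_na_n$ is complete.
\end{proof}

\begin{Example}
The categories $\C_2$ and $\C_\infty$ first differ on $12$ points, by the three rotations of $\pi_3$. Each of these has $\chi_p=t(t-1)^2$ in $\C_\infty$. Each is obtained by one merge from exactly two partitions of $\C_2$, whose chromatic polynomial is $t(t-1)^2(t-2)$ in $\C_\infty$ and $t(t-1)^3$ in $\C_2$. So the determinant for $\C_\infty$ is $t^3(t-2)^6$ times the determinant for $\C_2$.
\end{Example}

\section{The remaining categories}

In this section, we complete the proof of (\ref{conj}). We start with three functions on pairings.

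A pairing $p$ is a fixed-point-free involution, so its Robinson--Schensted shape has columns of even lengths $2\lambda_1,2\lambda_2,\dots$. Put
$$\psi(p;t)=\prod_{(i,j)\in\lambda}(t+2j-i-1).$$
A pairing $p$ which joins odd points to even points is a bijection between two ordered sets. If $\lambda$ is its Robinson--Schensted shape, put
$$\psi^*(p;t)=\prod_{(i,j)\in\lambda}(t+j-i).$$
The numbers of pairings with a given $\lambda$ are $d_{2\lambda}$ and $d_\lambda^2$, respectively \cite[Chapter 7]{St}. By \cite[Theorems 4.1 and 4.3]{BC}, which rest on \cite{CM,ZJ}, the two Gram determinants are the products over $\lambda$ of the displayed polynomials, raised to exactly these exponents. So they equal $\prod_p\psi(p;t)$ and $\prod_p\psi^*(p;t)$.

Now let the points carry labels from a set with an involution, called duality. Let $\mathcal N$ be the set of noncrossing pairings in which paired points have dual labels. For a pair $B$ of $p\in\mathcal N$, list from left to right the left ends of the pairs which enclose or equal $B$. Cut this list into maximal \textsf{runs}, in which consecutive labels are dual. Let $r(B)$ be the length of the last run. With $U_0=1$, $U_1=t$ and $U_{r+1}=tU_r-U_{r-1}$, put
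$$\psi^+(p;t)=\prod_{B\in p}\frac{U_{r(B)}(t)}{U_{r(B)-1}(t)}.$$
Unless labels are specified, we use a single self-dual label. The next result is a labelled version of the computations in \cite{DGG,DF}.

\begin{Prop}\label{nc}
$\det(t^{|p\vee q|})_{p,q\in\mathcal N}=\prod_{p\in\mathcal N}\psi^+(p;t)$.
\end{Prop}
\begin{proof}
We work in the Temperley--Lieb category over $\mathbb Q(t)$. Read $p$ from left to right. After the point $i$, let $e_i$ be the tensor product of the Jones--Wenzl projections \cite{Wz} on the runs of open strands. Let $v_p$ be the result of inserting all the $e_i$ into $p$.

The diagrams in $e_i$ respect the labels, so $v_p$ lies in the span of $\mathcal N$. A term involving a non-identity diagram has at most as many open pairs as $p$ at every time, and fewer at some time. So $p\mapsto v_p$ is unitriangular.

Let $u_i$ be the part of $v_p$ up to and including $e_i$. By induction, $u_iu_i^*$ is a scalar multiple of $e_i$. Opening a pair leaves the scalar unchanged. Closing a pair $B$ takes a partial trace, which multiplies it by $U_{r(B)}/U_{r(B)-1}$. Thus $\langle v_p,v_p\rangle=\psi^+(p;t)$.

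If $p\ne q$, then at their first difference one closes a pair and the other opens one. The label of that point is dual to the last open label, so opening extends the last run. The corresponding projection kills the cap, and $\langle v_p,v_q\rangle=0$.
\end{proof}

For a partition $p$ with blocks of size at most two, let $s(p)$ be its number of singletons and let $p^\circ$ be the pairing of the other points. These points retain their original parities.

For a noncrossing partition $p$ of $n$ points, let $\tilde p$ be the noncrossing pairing of $2n$ points in which a block $i_1<\dots<i_r$ gives the pairs $\{2i_j,2i_{j+1}-1\}$, for $j<r$, and $\{2i_1-1,2i_r\}$.

\begin{Theorem}\label{all}
Formula (\ref{conj}) holds for every category of partitions $\C$, with the following function $\varphi$.
\begin{enumerate}
\item If $\C$ is closed under merging blocks, or $\C=\langle\pi_l:l\le k\rangle$ with $k\ge2$, then $\varphi(p)=\chi_p(t)$.
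\item For the three categories in Theorem~\ref{class}(b), $\varphi(p)$ is $\psi(p;t)$, $\psi^*(p;t)$ and $\psi^+(p;t)$, respectively.
\item For the six categories in Theorem~\ref{class}(c), $\varphi(p)=t^{s(p)}\Psi(p^\circ;t-1)$. If crossings are allowed, then $\Psi=\psi^*$ when pairs must join odd points to even points, and $\Psi=\psi$ otherwise. If they are not, then $\Psi=\psi^+$; when pairs must join odd points to even points, the labels are the two parities, dual to each other.
\item For the categories in Theorem~\ref{class}(d) and for $\langle\pi_1\rangle$, $\varphi(p)=t^{|p|-n/2}\psi^+(\tilde p;\sqrt t)$. For $\langle\pi_1\rangle$, the point $j$ of $\tilde p$ has the self-dual label $\lfloor j/2\rfloor\bmod2$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Theorem~\ref{class}, the list is complete. Part (a) is Lemma~\ref{lind} and Theorem~\ref{main}, and (b) was proved above.

\Case{(c)} We argue as in \cite[Theorem 4.2]{BC}. Let $t$ be a large integer. Then $G_n(t)$ is the Gram matrix of the tensors in $(\mathbb R^t)^{\otimes n}$ having $\xi=\sum e_i$ on each singleton and $\eta=\sum e_i\otimes e_i$ on each pair. All six categories are closed under breaking a pair into two singletons. So replacing $\eta$ by $\eta-t^{-1}\xi\otimes\xi$ is a unitriangular change.

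The new tensor is the canonical tensor of $\xi^\perp$, which has dimension $t-1$. After the change, partitions with different sets of singletons are orthogonal. For a fixed set of $s$ singletons, we obtain $t^s$ times the Gram matrix of the permitted pairings at the parameter $t-1$. Now use the formulae for $\psi$, $\psi^*$ and $\psi^+$.

\Case{(d)} The map $p\mapsto\tilde p$ is a bijection from noncrossing partitions to noncrossing pairings. Euler's formula, for the planar graph whose vertices are the blocks of $p$ and $q$ and whose edges are the $n$ points, gives the well-known identity
$$|\tilde p\vee\tilde q|=n+2|p\vee q|-|p|-|q|.$$
Hence $t^{|p\vee q|}=t^{|p|/2-n/4}\,(\sqrt t)^{|\tilde p\vee\tilde q|}\,t^{|q|/2-n/4}$.

A noncrossing partition has only even blocks exactly when cyclically consecutive members of each block have opposite parities. This says that $\tilde p$ joins points with equal labels $\lfloor j/2\rfloor\bmod2$. So Proposition~\ref{nc} gives the formula in all three cases. Finally, $\psi^+(\tilde p;\sqrt t)$ is a product of $n$ odd functions of $\sqrt t$, so $\varphi(p)\in\mathbb Q(t)$.
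\end{proof}

\end{document}
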